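\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theointr}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\title[Density of Krammer representations]{A short proof of Zariski density
for the Krammer representations of complex braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

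\begin{document}

\maketitle

\noindent {\bf Abstract.}
To a finite complex reflection group $W$, Marin attached a one-parameter family
of flat connections whose monodromy generalizes the Krammer representation. He
proved that, for all but finitely many parameters, the irreducible components of
the monodromy are indexed by the classes of reflections and have Zariski-dense
image. We give a short and elementary proof of this theorem, based on the
eigenspaces of a single residue. It needs neither tensor squares nor the
structure theory of Lie algebras or algebraic groups. It also provides an
explicit set of excluded parameters, and density in the product of the
general linear groups of all the components.

\medskip

\section{Introduction}

Let $E$ be a finite-dimensional complex vector space and $W \subset \GL(E)$ a
finite group generated by reflections, that is, by involutions whose fixed space
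is a hyperplane. We write $\RR$ for the set of all reflections in $W$ and
$\RR/W$ for the set of their conjugacy classes. For $s \in \RR$ we choose a
linear form $b_s$ with kernel $H_s = \Ker(s-1)$, and we put
$\om_s = \frac{1}{\ii\pi}\,\dd b_s/b_s$. The group $W$ acts freely on
$X = E \setminus \bigcup_s H_s$ (see \cite{STEINBERG}). Its braid group is
$B = \pi_1(X/W)$, and its pure braid group is the subgroup $P = \pi_1(X)$.

The classical braid groups are linear because the Krammer representation is
faithful \cite{BIG,KRAM}, and this extends to Artin groups of type ADE
\cite{CW,DIGNE}. In \cite{MARIN}, I.~Marin constructed an analogue of this
representation for every $W$, as follows. Let $V$ be the complex vector space
with basis $(v_s)_{s \in \RR}$ and action $w.v_s = v_{wsw^{-1}}$. For $s \neq u$
let $\alpha(s,u) = \#\{ y \in \RR \mid ysy = u\}$. Given $m \in \C$, define
$t_s \in \End(V)$ by
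$$
t_s.v_s = m v_s, \qquad t_s.v_u = v_{sus} - \alpha(s,u) v_s \quad (u \neq s),
$$
and let $\om = h \sum_s t_s \om_s$, where $h$ is a formal parameter. For
$c \in \RR/W$ we denote by $V_c$ the span of the $v_s$, $s \in c$. We put
$A = \C[[h]]$ and $K = \C((h))$. The central result of \cite{MARIN}, theorem 2
there, is the following.

\begin{theointr}[Marin] \label{thmain}
The form $\om$ is $W$-equivariant and integrable for every $m \in \C$. Let
$R : B \to \GL(V \otimes K)$ be its monodromy. If $m$ lies outside some finite
set, then
\begin{enumerate}
\item $R$ is semisimple;
\item its irreducible components are the subrepresentations $R_c$ on the spaces
$V_c \otimes K$, for $c \in \RR/W$, and they are pairwise non-isomorphic;
\item each $R_c(B)$ is Zariski-dense in $\GL(V_c \otimes K)$;
\item the group $R(P)$ is residually torsion-free nilpotent.
\end{enumerate}
\end{theointr}

The purpose of this note is to give a simpler proof. It yields a more precise
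statement, which involves two integer matrices. The first one, $Q$, is indexed
by $\RR$, with $Q(s,s) = 1$ and $Q(s,u) = \alpha(s,u)$ for $s \neq u$. The second
one, $C$, is indexed by $\RR/W$, with $C(c,c') = \#\{u \in c \mid us = su\}$ for
any $s \in c'$. Let
$$
\Sigma = \{0, \pm 1, \pm 3\} \cup \Spec(Q) \cup \Spec(1-C).
$$

\begin{theointr} \label{thdense}
If $m \notin \Sigma$, then $R(P)$ is a Zariski-dense subgroup of
$\prod_{c \in \RR/W} \GL(V_c \otimes K)$.
\end{theointr}

The main work in \cite{MARIN} is to determine the Lie algebra generated by the
$t_s$ on $V_c$. This is done by proving that $\Lambda^2 V_c$ and $S^2 V_c$ are
irreducible, through computations in $\End(V \otimes V)$ and connectedness
properties of graphs, and then by using the theory of reductive Lie algebras. We
observe instead that $\ad t_s$ separates, by its eigenvalues, a block of
operators of rank one. One commutator identity then shows that the whole block
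lies in the Lie algebra (proposition \ref{proplie}). The two other steps are also
shortened. We go from the Lie algebra to the group by reducing polynomials modulo
$h$ (lemma \ref{lemdense}), where \cite{MARIN} uses Chevalley's formal
exponentiation, Burnside's theorem and Nakayama's lemma. For integrability,
selfadjointness removes the longer of the two computations of
\cite[prop.~4.1]{MARIN}.

Several ingredients are taken from \cite{MARIN}, and are proved again here: the
quadratic form and the expression $t_s = s - p_s$ of \S 3, lemma \ref{lemflat},
formula \eqref{eqeigen}, and the fact that $s$ is a polynomial in $t_s$. The
integrability criterion is Kohno's \cite{KOHNO}. Isolating blocks of a Lie
algebra by eigenvalues is a classical device, and proposition \ref{proplie} is
close in spirit to Kostant's characterization of $\ssl_n$ and to Gabber's torus
trick (see \cite[ch.~1]{KATZ}). We do not use these two results. The last step
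of lemma \ref{lemdense} is a standard argument on invariant vector fields.

Density was first obtained in type ADE in \cite{KRAMMINF}, and the passage from
residues to Zariski closures for classical braid groups is studied in
\cite{REPTHEO}. In type A, Stoimenow \cite{STOI} proved density in unitary groups
by means of Dynkin's classification of maximal subgroups. Z.~Chen \cite{CHEN}
gave another proof of integrability, valid for pseudo-reflection groups, and
lifted the connection to an algebra of Brauer type (see also
\cite[prop.~2.2]{TRUNC}).

Theorems \ref{thmain} and \ref{thdense} are proved in \S\S 2--5. The last section
is not needed for them. It recovers the further properties of $R$ listed in
\cite[thm.~6.1]{MARIN}, including the restriction to parabolic subgroups. We do
not discuss faithfulness.

\section{Monodromy representations}

\subsection{Definitions and general facts}

In this subsection $V$ may be any finite-dimensional $W$-module, and
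$(t_s)_{s \in \RR}$ any family of endomorphisms of $V$ which is equivariant,
meaning that $w t_s w^{-1} = t_{wsw^{-1}}$. We put $\theta = \sum_s t_s \om_s$,
so that $\om = h \theta$. Since $\theta$ is closed, integrability means
$\theta \wedge \theta = 0$. For a subspace $Z \subset E$ we let
$$
\RR_Z = \{ s \in \RR \mid Z \subset H_s \}, \qquad t_Z = \sum_{s \in \RR_Z} t_s .
$$

\begin{lemma}[Kohno] \label{lemkohno}
If $[t_Z,t_s] = 0$ whenever $Z$ has codimension $2$ and $s \in \RR_Z$, then
$\theta \wedge \theta = 0$.
\end{lemma}

\begin{proof}
We have $\theta \wedge \theta = \sum_Z \theta_Z \wedge \theta_Z$, where $Z$ runs
over the subspaces $H_u \cap H_{u'}$ with $u \neq u'$, and
$\theta_Z = \sum_{s \in \RR_Z} t_s \om_s$. For such a $Z$, write
$\theta_Z = t_Z \om_u + \eta$ with $\eta = \sum_{s \in \RR_Z} t_s (\om_s - \om_u)$.
Each $b_s/b_u$ with $s \in \RR_Z$ is an affine function of $f = b_{u'}/b_u$. Thus
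$\eta$ is a multiple of $\dd f$, and $\eta \wedge \eta = 0$. What remains is
$\theta_Z \wedge \theta_Z = \sum_{s \in \RR_Z} [t_Z,t_s]\, \om_u \wedge \om_s = 0$.
\end{proof}

Assume that $\theta \wedge \theta = 0$, and fix a base point $z \in X$. On the
universal cover of $X$, the equation $\dd F = \om F$ has a unique solution
$F = \sum_k h^k F_k$ with $F(z) = 1$. Indeed $F_0 = 1$, and
$\dd F_{k+1} = \theta F_k$ can be solved inductively because the right-hand side
is closed. Let $F_\gamma$ be the value of $F$ at the end of a path $\gamma$
starting from $z$. An element of $B$ is the class of a path $\gamma$ from $z$ to
some $w.z$, and the monodromy is $R(\gamma) = w^{-1} F_\gamma$. By equivariance
this is a representation of $B$, loops being composed from right to left.

For $\gamma \in P$ we have $R(\gamma) \equiv 1 + h \int_\gamma \theta$ modulo
$h^2$. Let $\gamma_s \in P$ be a small circle around a generic point of $H_s$,
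joined to $z$. Then $\int_{\gamma_s} \om_u = 2 \delta_{s,u}$. Hence
\begin{equation} \label{eqfirst}
R(P) \subset 1 + h \End(V)[[h]], \qquad
R(\gamma_s) \equiv 1 + 2h\, t_s \pmod{h^2}.
\end{equation}

\subsection{A criterion for density}

\begin{lemma} \label{lemdense}
Let $\DD$ be a finite-dimensional unital $\C$-algebra and $\Gamma$ a subgroup of
$1 + h\DD[[h]]$. Assume that $\Gamma$ contains elements
$g_i \equiv 1 + h x_i \pmod{h^2}$, where the $x_i$ generate $\DD$ as a Lie
algebra. Then no nonzero polynomial function on $\DD \otimes K$ vanishes on
$\Gamma$.
\end{lemma}

\begin{proof}
For $x \in \DD$ and a complex polynomial $\varphi$ on $\DD$, let
$(\partial_x \varphi)(a) = \frac{\dd}{\dd \tau} \varphi(a + \tau a x)|_{\tau = 0}$.
Then $[\partial_x,\partial_y] = \partial_{[x,y]}$. Let $I$ be the set of
polynomials with coefficients in $A$ which vanish on $\Gamma$, and let $\bar I$
be the complex vector space of their reductions modulo $h$.

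If $f \in I$, then the polynomial $a \mapsto (f(a g_i) - f(a))/h$ lies in $I$,
and its reduction is $\partial_{x_i} \bar f$. So $\bar I$ is stable under the
$\partial_{x_i}$, hence under $\partial_x$ for all $x \in \DD$. Since
$1 \in \Gamma$, all elements of $\bar I$ vanish at $1$. For $\varphi \in \bar I$
and $x \in \DD$, Taylor's formula now gives
$\varphi(\exp x) = \sum_k (\partial_x^k \varphi)(1)/k! = 0$. As $\exp(\DD)$ is a
neighborhood of $1$, we get $\bar I = 0$. But a nonzero polynomial over $K$
vanishing on $\Gamma$, multiplied by a suitable power of $h$, would be an element
of $I$ with nonzero reduction.
\end{proof}

\section{The quadratic module $V$ and integrability}

We return to the module $V$ and the operators $t_s$ of the introduction. The
function $\alpha$ is symmetric and invariant under conjugation, and it vanishes
on pairs of non-conjugate reflections. Therefore
$$
(v_s|v_s) = 1-m, \qquad (v_s|v_u) = \alpha(s,u) \quad (s \neq u)
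$$
defines a $W$-invariant symmetric bilinear form on $V$. Its matrix is $Q-m$, and
the $V_c$ are pairwise orthogonal. Let $p_s(v) = (v_s|v) v_s$. Then
$$
t_s = s - p_s, \qquad s p_s = p_s s = p_s, \qquad p_s^2 = (1-m) p_s .
$$
It follows that the $t_s$ form an equivariant family of selfadjoint operators,
that they preserve each $V_c$, and that
\begin{equation} \label{eqsquare}
t_s^2 = 1 - (m+1) p_s .
\end{equation}

\begin{lemma} \label{lemflat}
Let $Z$ be a subspace of $E$ and $s,u \in \RR_Z$ with $s \neq u$. If $y \in \RR$
satisfies $ysy = u$, then $y \in \RR_Z$.
\end{lemma}

\begin{proof}
The linear form $b_s \circ y$ has kernel $H_u \neq H_s$, so $b_s \circ y - b_s$
is nonzero. This difference vanishes on $H_y$, so its kernel is $H_y$. It also
vanishes on $H_s \cap H_u \supset Z$.
\end{proof}

\begin{prop} \label{propintegr}
For every $m \in \C$, the form $\om$ is integrable.
\end{prop}

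\begin{proof}
Let $Z$ be a subspace of $E$ and $s \in \RR_Z$. Conjugation by an element of
$\RR_Z$ permutes $\RR_Z$, so $s$ commutes with $t_Z$. By lemma \ref{lemflat}, for
$u \in \RR_Z \setminus \{s\}$ the coefficient of $v_u$ in
$\sum_{y \in \RR_Z} y.v_s$ is $\alpha(s,u)$. This is also its coefficient in
$\sum_{y \in \RR_Z} p_y.v_s$. Subtracting, we get
\begin{equation} \label{eqeigen}
t_Z.v_s = \lambda v_s, \qquad
\lambda = m - 1 + \#\{ y \in \RR_Z \mid ys = sy \}.
\end{equation}
Since $t_Z$ is selfadjoint, this gives $t_Z p_s = \lambda p_s = p_s t_Z$. Thus
$t_Z$ commutes with $t_s = s - p_s$, and lemma \ref{lemkohno} applies.
\end{proof}

\section{The Lie algebra generated by the residues}

Let $\DD = \bigoplus_c \End(V_c) \subset \End(V)$, and let $\g \subset \DD$ be
the Lie algebra generated by the $t_s$.

\begin{prop} \label{proplie}
If $m \notin \Sigma$, then $\g = \DD$.
\end{prop}

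\begin{proof}
Fix a class $c$ and $s \in c$. Let $L = \C v_s$ and $L' = L^\perp$. As
$m \neq 1$ we have $V = L \oplus L'$. The operator $t_s$ acts on $L$ by $m$, and
on $L'$ as the involution $s$. So $\ad t_s$ is diagonalizable and preserves the
four blocks of $\End(V)$, where its possible eigenvalues are the following.
$$
\begin{array}{c|c|c|c}
\End(L) & \End(L') & \Hom(L',L) & \Hom(L,L') \\
\hline
0 & 0, \pm 2 & m \pm 1 & -m \pm 1
\end{array}
$$
Because $m \notin \{0,\pm 1,\pm 3\}$, the eigenvalues in the last column occur in
no other. The projection $x \mapsto x_-$ onto the last block is therefore a
polynomial in $\ad t_s$, and it maps $\g$ into $\n = \g \cap \Hom(L,L')$.

We claim that the subspace $M = L \oplus \n.v_s$ of $V_c$ is stable under $\g$.
For $x \in \g$ we have $x.v_s \in L + x_-.v_s \subset M$. If moreover $n \in \n$,
then
$$
x.(n.v_s) = [x,n].v_s + n.(x.v_s).
$$
The first term lies in $M$ by the previous sentence. So does the second one,
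because the image of $n$ is $\C\, n.v_s$. This proves the claim. By
\eqref{eqsquare} and $m \neq -1$, the space $M$ is stable under every $p_y$,
hence under every reflection $y = t_y + p_y$. It contains $v_s$, so $M = V_c$.

The form is nondegenerate since $m \notin \Spec(Q)$. Choose an orthogonal basis
$e_1 = v_s, e_2,\dots,e_N$ of $V_c$, and let $E_{ij} \in \End(V_c) \subset \DD$
be the matrix units. The equality $M = V_c$ says that $E_{j1} \in \g$ for all
$j > 1$. Being generated by selfadjoint operators, $\g$ is stable under taking
adjoints, so $E_{1j} \in \g$ too. These matrices generate $\ssl(V_c)$.

Thus $\g$ contains $\bigoplus_c \ssl(V_c)$. For $s \in c'$, the trace of
$t_s = s - p_s$ on $V_c$ is $C(c,c') + (m-1)\delta_{c,c'}$. The matrix of these
traces is invertible since $m \notin \Spec(1-C)$. Hence $\g = \DD$.
\end{proof}

\begin{remark}
The set $\Sigma$ consists of real algebraic integers, since $Q$ is symmetric and
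$(C(c,c') \#c')_{c,c'}$ is symmetric. We do not claim that it is minimal.
\end{remark}

\section{The monodromy representation of $B$}

\begin{proof}[Proof of theorem \ref{thdense}]
The $t_s$ and the elements of $W$ preserve each $V_c$. Hence $R = \bigoplus_c R_c$
and $R(P) \subset 1 + h \DD[[h]]$. By \eqref{eqfirst} and proposition
\ref{proplie}, lemma \ref{lemdense} applies to $\Gamma = R(P)$ and the elements
$R(\gamma_s)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmain}]
Equivariance and integrability were proved in \S 3. Let $m \notin \Sigma$.
Assertion (3) follows from theorem \ref{thdense} by projecting onto one factor.
By the same theorem no nonzero linear form on $\DD \otimes K$ vanishes on $R(P)$,
so $R(P)$ spans $\bigoplus_c \End(V_c \otimes K)$. The $R_c$ are therefore
absolutely irreducible and pairwise non-isomorphic, even after restriction to
$P$. This gives (1) and (2).

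Assertion (4) holds for all $m$. The groups $U_k = 1 + h^k \End(V)[[h]]$,
$k \geq 1$, have trivial intersection. They satisfy $(U_1,U_k) \subset U_{k+1}$
and $U_k/U_{k+1} \simeq (\End(V),+)$. So each $U_1/U_k$ is torsion-free and
nilpotent, and $R(P) \subset U_1$ by \eqref{eqfirst}.
\end{proof}

\section{Complements}

\subsection{Large values of $m$ and unitarity}

The proof of proposition \ref{proplie} can be run on a single $V_c$ in place of
$V$. It shows that $R_c(P)$ is Zariski-dense, and $R_c$ absolutely irreducible,
as soon as the form is nondegenerate on $V_c$ and
$m \notin \{0,\pm 1,\pm 3, 1-C(c,c)\}$. The block of $Q$ indexed by $c$ has
nonnegative entries and constant row sum
$N(c) = 1 + \#\{y \in \RR \mid ys \neq sy\}$, where $s \in c$. Its eigenvalues
are thus at most $N(c)$. If $\#c > 1$ then $N(c) \geq 3$, because the reflections
not commuting with $s$ come in pairs $\{y,sys\}$. So $R_c$ is absolutely
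irreducible for all real $m > N(c)$, the case $\#c = 1$ being trivial.

Let $\varepsilon$ be the involution $h \mapsto -h$ of $K$, and
$\langle v,v' \rangle = (v|\varepsilon(v'))$. The $h t_s$ are skew-adjoint for
this form, so $\langle Fv,Fv' \rangle$ is constant when $\dd F = \om F$. As $W$
also preserves the form, so does $R(B)$.

\subsection{Restriction to parabolic subgroups}

Let $W_0$ be the stabilizer of a point $x_0 \in E$. By \cite{STEINBERG} it is
generated by $\RR_0 = \{s \in \RR \mid x_0 \in H_s\}$. Let $\Omega$ be a small
open ball centered at $x_0$, for a $W$-invariant hermitian norm, and take
$z \in \Omega \cap X$. The braid group of $W_0$ is
$B_0 = \pi_1((\Omega \cap X)/W_0)$, and it embeds in $B$ (see \cite[\S 2D]{BMR}).
The form $\om_0 = h \sum_{s \in \RR_0} t_s \om_s$ is integrable by the proof of
lemma \ref{lemkohno}. The next statement is \cite[thm.~2.9]{MARIN}, and holds for
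any equivariant family satisfying the hypothesis of that lemma. We prove it by
the classical method of normalizing along rays.

\begin{prop} \label{proprestr}
The restriction of $R$ to $B_0$ is isomorphic to the monodromy of $\om_0$.
\end{prop}

\begin{proof}
Take $x_0$ as the origin and let $\xi$ be the Euler vector field. Then
$\om_0(\xi) = hT$ with $T$ constant, and $\om(\xi) = h(T + a)$ with $a$
holomorphic on $\Omega$ and $a(0) = 0$. Let $G_0 = 1$, and let $G_{k+1}$ be the
holomorphic function on $\Omega$ such that
$$
\xi G_{k+1} = [T,G_k] + a G_k, \qquad G_{k+1}(0) = 0 .
$$
It exists and is unique because the right-hand side vanishes at $0$. By
uniqueness, $G = \sum_k h^k G_k$ satisfies $G(w.x) = w G(x) w^{-1}$ for
$w \in W_0$. The form $\om' = G^{-1} \om G - G^{-1} \dd G$ satisfies
$\dd \om' = \om' \wedge \om'$ and $\om'(\xi) = hT$. The same two identities hold
for $\om_0$. Cartan's formula then shows that $\delta = \om' - \om_0$ has Lie
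derivative $\mathcal{L}_\xi \delta = h[T,\delta]$.

If $\delta$ were nonzero, its first nonzero coefficient in $h$ would thus be
invariant under the dilations $x \mapsto \tau x$, $0 < \tau \leq 1$. But
$G(0) = 1$, so this coefficient is the sum of a holomorphic form and of forms
$f \om_s$, with $s \in \RR_0$, $f$ holomorphic and $f(0) = 0$. Its pullback
therefore tends to $0$ with $\tau$, a contradiction. Hence $\om' = \om_0$, and
$G(z)$ intertwines the two monodromies.
\end{proof}

By lemma \ref{lemflat}, the span $V_0$ of the $v_s$, $s \in \RR_0$, with the
operators $t_s$, $s \in \RR_0$, is the module that the introduction attaches to
$W_0$. For all but finitely many $m$ the form is nondegenerate on $V_0$, and then
$V = V_0 \oplus V_0^\perp$. On $V_0^\perp \simeq V/V_0$ we have $t_s = s$ for
$s \in \RR_0$. So the restriction of $R$ to $B_0$ is the direct sum of Marin's
representation of $B_0$ and of the monodromy of $h \sum_{s \in \RR_0} s\, \om_s$
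on the permutation module with basis $\RR \setminus \RR_0$. The latter is the
Hecke algebra representation attached to this module in \cite{BMR}.

\subsection{Monodromy of special elements}

We write $q^\lambda = \exp(\lambda h)$. Let $s \in c$, and let $\sigma \in B$ be
a braided reflection around $H_s$, that is, a half-turn around a generic point of
$H_s$, joined to $z$. Proposition \ref{proprestr} with $\RR_0 = \{s\}$ shows that
$R_c(\sigma)$ is conjugate to $s \exp(h t_s)$. If $m \neq 1$, this operator is
$q^m$ on $\C v_s$ and $s \exp(hs)$ on its orthogonal in $V_c$. It is thus
semisimple, with eigenvalues $q^m$, $-q^{-1}$ and $q$ of multiplicities $1$, $k$
and $\#c - k - 1$, where $2k = \#\{u \in c \mid us \neq su\}$.

Finally assume that $W$ is irreducible, with center of order $d$, and let
$\beta \in B$ be the class of the path $\tau \mapsto e^{2 \ii \pi \tau/d} z$,
$0 \leq \tau \leq 1$. Along this path
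$\om = \frac{2h}{d} (\sum_y t_y)\, \dd \tau$, and the center of $W$ acts
trivially on $V$. Formula \eqref{eqeigen} with $Z = 0$ gives
$$
R_c(\beta) = q^{2(m - 1 + \#\{y \in \RR \,\mid\, ys = sy\})/d} \qquad (s \in c).
$$
This agrees with propositions 2.5 and 4.4 of \cite{MARIN}. The extra factor
$\#c$ in the denominator of the exponent in theorem 6.1 there appears to be a
misprint.

\end{document}
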